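\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\h}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\only}[1]{\langle #1\rangle}
\renewcommand{\arraystretch}{1.25}

\title{Two-colored cliques for arbitrary families of forbidden triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\h$ be a family of triangles whose edges are colored from $\{r,b,y\}$. Let $h_2(n,\h)$ be the size of the largest two-colored clique that is guaranteed in a $3$-edge-coloring of $K_n$ containing no member of $\h$. Axenovich, Snyder, and Weber bounded $h_2(n,\h)$ for $|\h|\le 3$, leaving its order of magnitude open for thirteen families.

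We settle twelve of these and remove the restriction on $|\h|$. With one exception up to permuting colors, we determine the order of magnitude of $h_2(n,\h)$ for every family $\h$, and we find the leading constant whenever the order is linear. The exception is known to be equivalent to the Ramsey problem for $\{C_3,C_5\}$ versus a clique. For $\h=\{rrr,rrb,bby\}$, where $n^{2/3+o(1)}$ was expected, the answer is $\Theta(\sqrt{n\log n})$. To show this, we construct triangle-free graphs $G$ on $n$ vertices with both $\alpha(G)$ and $\chi(G^2)$ of order $\sqrt{n\log n}$.
\end{abstract}

\section*{Introduction}

In a random $3$-edge-coloring of $K_n$, the largest clique that misses a color has logarithmic size. Erd\H{o}s and Hajnal \cite{EH} conjectured that, for any number of colors, excluding a fixed colored clique forces a clique of polynomial size that misses a color. A recent preprint of Hajebi \cite{H} gives counterexamples for three or more colors. When there are three colors and the excluded clique is a triangle, the conjecture holds, and one can ask for the true rate of growth. Fox, Grinshpun, and Pach \cite{FGP} found it for the rainbow triangle. Axenovich, Snyder, and Weber \cite{ASW} then studied all families of at most three excluded triangles.

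We follow the notation of \cite{ASW}. The colors are red, blue, and yellow, written $r,b,y$. A \emph{pattern} is one of the ten colored triangles
\[
rrr,\ bbb,\ yyy,\ rrb,\ rry,\ bbr,\ bby,\ yyr,\ yyb,\ rby .
\]
For an edge-coloring $c$ of $K_n$, let $h_2(c)$ be the largest size of a clique on which $c$ uses at most two colors. For a family $\h$ of patterns, let
\[
h_2(n,\h)=\min\{h_2(c): c \text{ is a coloring of $K_n$ with no pattern from } \h\}.
\]
Since $R(3,3,3)=17$ \cite{GG}, we always assume that $\{rrr,bbb,yyy\}\not\subseteq\h$. A \emph{copy} of a family is its image under a permutation of the colors. Passing to a copy does not change $h_2(n,\h)$, and enlarging $\h$ cannot decrease it.

One family plays a special role. Let $g(n)$ be the least independence number of an $n$-vertex graph with no $C_3$ and no $C_5$. It is shown in \cite{ASW} that
\[
g(n)\le h_2(n,\h^*)\le 2g(n),\qquad\text{where } \h^*=\{rrr,rrb,yyr\}.
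\]
We do not determine the order of $g(n)$. Our main result covers every other family. Say that $\h$ \emph{fits} a row of Table~\ref{t1} if $\h$ is contained in a copy of a family listed in that row.

\begin{theorem}\label{thm:main}
Let $\h$ be a family of patterns that does not contain $\{rrr,bbb,yyy\}$ and is not a copy of $\h^*$. Then $h_2(n,\h)$ is given by the first row of Table~\ref{t1} that $\h$ fits.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{r|l|l}
Row & Families & $h_2(n,\h)$\\ \hline\hline
1 & $\emptyset$ & $\Theta(\log n)$\\ \hline
2 & $\{rby\}$ & $\Theta(n^{1/3}\log^2 n)$\\ \hline
3 & $\{rrb,rry,bbr,bby\}$, $\{rby,rrb\}$ & $\Theta(\sqrt n)$\\ \hline
4 & $\{rrr,rrb,bbr,bby\}$, $\{rrr,rrb,bbr,bbb\}$, & $\Theta(\sqrt{n\log n})$\\
  & $\{rby,rrb,rry\}$, $\{rby,rry,bby\}$ & \\ \hline
5 & $\{rby,rrb,rry,bby\}$ & $\Theta(n^{2/3})$\\ \hline
6 & $\{rby,rrr,bbr,bby\}$, $\{rby,rrr,rry,bby\}$ & $\Theta(n^{2/3}\log^{1/3}n)$\\ \hline
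7 & $\{rby,rrr,bbb,rrb\}$ & $\Theta(n^{3/4}\sqrt{\log n})$\\ \hline\hline
8 & $\{rrr,bbb,yyr,yyb\}$, $\{rby,rrr,rrb,bby\}$ & $n/3+o(n)$\\ \hline
9 & $\{rby,rrr,bbb,yyr,yyb\}$, $\{rby,rrr,bbb,rry,bby\}$ & $2n/5+o(n)$\\ \hline
10 & $\{rrr,bbb,bbr,yyb\}$, $\{rrr,bbb,bbr,rry\}$ & $3n/7+o(n)$\\ \hline
11 & all patterns except $yyy,bby,rby$; \quad $\only{yyy,rby}$, & $n/2+o(n)$\\
   & $\only{bbr,rrr}$, $\only{bbr,bbb}$, $\only{bbr,yyy}$, & \\
   & $\only{rrr,bbb}$, $\only{yyy,rrr,bby}$, $\only{yyy,rry,bby}$ & \\ \hline
12 & $\only{yyy,rrr}$, $\only{yyy,rry}$ & $2n/3+o(n)$\\ \hline
13 & $\only{yyy}$ & $3n/4+o(n)$\\ \hline
14 & all patterns except $yyy$ & $n-O(1)$\\ \hline
\end{tabular}
\caption{The growth of $h_2(n,\h)$. Here $\only{\cdots}$ denotes the family of all patterns \emph{except} $yyr$, $yyb$, and those in the brackets.}\label{t1}
\end{table}

Row 1 is classical, row 2 is due to \cite{FGP}, and rows 3 and 5, as well as several cases of rows 4 and 9--11, are due to \cite{ASW}. Table~\ref{t2} shows what is new for $|\h|\le3$. It lists every family other than $\h^*$ for which the tables of \cite{ASW} have a gap.

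\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l}
$\h$ & Bounds in \cite{ASW} & $h_2(n,\h)$\\ \hline\hline
$\{rrr,rrb,bby\}$ & $\Omega(\sqrt{n\log n})$, $O(n^{2/3}\sqrt{\log n})$ & $\Theta(\sqrt{n\log n})$\\ \hline
$\{rrr,rrb\}$, $\{rrr,rrb,bbr\}$, & $\Omega(\sqrt{n\log n})$, $O(\sqrt n\log^{3/2}n)$ & $\Theta(\sqrt{n\log n})$\\
$\{rrr,rrb,bbb\}$ & & \\ \hline
$\{rby,rrb,rry\}$, $\{rby,rry,bby\}$ & $\Omega(\sqrt n)$, $O(\sqrt{n\log n})$ & $\Theta(\sqrt{n\log n})$\\ \hline
$\{rrr,rrb,yyb\}$ & $\Omega(n^{2/3}\log^{-1/3}n)$, $O(n^{2/3}\sqrt{\log n})$ & $\Theta(n^{2/3}\log^{1/3}n)$\\ \hline
$\{rby,rrr\}$, $\{rby,rrr,rrb\}$, & $\Omega(n^{2/3}\log^{-3/2}n)$, $O(n^{2/3}\sqrt{\log n})$ & $\Theta(n^{2/3}\log^{1/3}n)$\\
$\{rby,rrr,bbr\}$, $\{rby,rrr,bby\}$ & & \\ \hline
$\{rby,rrr,bbb\}$ & $\Omega(n^{3/4}\log^{-3/2}n)$, $O(n^{3/4}\sqrt{\log n})$ & $\Theta(n^{3/4}\sqrt{\log n})$\\ \hline
$\{rrr,bbb,yyr\}$ & between $\ceil{(n-1)/3}$ and $2\ceil{n/5}$ & $n/3+O(1)$\\ \hline
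\end{tabular}
\caption{New results for families of at most three patterns.}\label{t2}
\end{table}

For the first family in Table~\ref{t2}, the authors of \cite{ASW} expected their upper bound to be tight up to logarithmic factors. In fact the lower bound is tight. This follows from our second theorem, in which $G^2$ denotes the graph joining the pairs at distance one or two in $G$.

\begin{theorem}\label{thm:graph}
For every large $n$ there are an integer $s=O(\sqrt{n\log n})$ and a triangle-free graph $G$ on $n$ vertices such that
\begin{itemize}
\item[(i)] every set of $s$ vertices spans at least $2s\log n$ edges, and
\item[(ii)] $\chi(G^2)\le s$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:graph} also determines the function $f(n)$ of \cite{ASW}, the minimum of $\max\{\alpha(G),\omega(G^2)\}$ over triangle-free $n$-vertex graphs. Together with the lower bound on $\alpha(G)$ from \cite{AKS}, it gives $f(n)=\Theta(\sqrt{n\log n})$.

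Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:constr} proves Theorem~\ref{thm:graph} and the upper bounds. Sections~\ref{sec:sub} and~\ref{sec:lin} prove the lower bounds, and Section~\ref{sec:final} discusses what is left. The Appendix matches each family with these bounds and so completes the proof of Theorem~\ref{thm:main}. Logarithms are natural, and $n$ is assumed to be large.

\section{Known results and further definitions}\label{sec:prelim}

For a given coloring, $S_{rb}$, $S_{ry}$, and $S_{by}$ are the largest sizes of cliques using only the two indicated colors. A vertex set is \emph{red-free} if it spans no red edge. A \emph{red component} is the vertex set of a component of the red graph, and $N_r(v)$ is the red neighborhood of $v$. The same terms apply to the other colors. The \emph{majority color} of a pattern $xxz$ is $x$, also when $z=x$.

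Every two-coloring of $K_m$ has a monochromatic clique of size $\Omega(\log m)$ \cite{ES}, and random colorings show that this is tight \cite{E}. The same two arguments give row 1. We need two facts about triangle-free graphs.

\begin{theorem}[Kim \cite{K}]\label{thm:kim}
There are triangle-free graphs on $m$ vertices with independence number $O(\sqrt{m\log m})$.
\end{theorem}

\begin{theorem}[Poljak and Tuza \cite{PT}, see also \cite{AKS}]\label{thm:chi}
There is a constant $C_0$ such that every triangle-free graph on at most $x$ vertices has chromatic number at most $\varphi(x):=C_0\sqrt{x/\log(x+2)}$.
\end{theorem}

Both $\varphi(x)$ and $x/\varphi(x)$ are increasing. The next statement is a special case of \cite[Theorem 5.2]{LR}.

\begin{theorem}[Feige and Ofek \cite{FO}, Lei and Rinaldo \cite{LR}]\label{thm:norm}
There is a constant $C_1$ with the following property. Let $A$ be the adjacency matrix of $G(m,p)$, where $mp\ge\log m$, and let $J$ be the all-ones matrix. Then the spectral norm of $A-pJ$ is at most $C_1\sqrt{mp}$ with probability $1-o(1)$.
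\end{theorem}

The following families will account for all linear lower bounds:
\[
\begin{array}{lll}
\F_1=\{rrb,bbr,yyr\}, & \F_6=\{rby,rrb,bbr\}, & \mathcal A=\{rrr,bbb,yyr\},\\
\F_2=\{rrb,bby,yyr\}, & \F_7=\{rrr,rry,bbr,bby\}, & \mathcal B=\{rrr,bbr,yyb\},\\
\F_3=\{rrr,bbr,yyr\}, & \F_8=\{rby,rrr,rry,bbr\}, & \mathcal C=\{rrr,bbb,rry\},\\
\F_4=\{rrr,bby,yyb\}, & \F_9=\{rby,rrr,bbr,yyb\}, & \mathcal D=\{rby,rrr,rrb,bby\}.\\
\F_5=\{rrr,rrb,rry\}, & \F_{10}=\{rrr,bbb,rry,yyb\}, &
\end{array}
\]

\begin{theorem}[Axenovich, Snyder, and Weber \cite{ASW}]\label{thm:asw}
The following hold for large $n$.
\begin{itemize}
\item[(a)] $h_2(n,\{rrb\})\ge\sqrt n$, and $h_2(n,\h)=O(\sqrt n)$ for both families of row 3.
\item[(b)] $h_2(n,\{rrr\})=\Omega(\sqrt{n\log n})$ and $h_2(n,\{rby,rrb,bby\})=\Omega(n^{2/3})$.
\item[(c)] $h_2(n,\mathcal B)\ge 3n/7$, $h_2(n,\mathcal C)\ge 2n/5$, and $h_2(n,\F_i)\ge n/2$ for $1\le i\le6$.
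\end{itemize}
\end{theorem}

\begin{theorem}[Gallai \cite{G}]\label{thm:gallai}
A coloring of a clique on at least two vertices that avoids $rby$ has a partition into at least two parts such that each pair of parts is joined in a single color, and at most two colors occur between parts.
\end{theorem}

Picking one vertex from each part gives the \emph{reduced coloring}. In an $rby$-avoiding coloring we fix such a partition for every red component with at least two vertices.

\begin{lemma}\label{lem:comp}
Let $K$ be a red component of an $rby$-avoiding coloring, with $|K|\ge2$.
\begin{itemize}
\item[(i)] Each vertex outside $K$ is joined to all of $K$ in one color.
\item[(ii)] The reduced coloring of $K$ is red/blue or red/yellow, and its red graph is connected.
\item[(iii)] If $rrr$ is avoided, the parts are red-free. Thus the red graph on $K$ is a blowup of the reduced red graph.
\item[(iv)] If the reduced coloring is red/$x$, and $rrr$ and one of $rrx$, $xxr$ are avoided, then the red graph on $K$ is bipartite.
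\end{itemize}
\end{lemma}
\begin{proof}
A vertex outside $K$ sends the same color to both ends of each red edge of $K$, which gives (i). Part (ii) holds because the red graph on $K$ is connected. Hence each part is joined in red to another part, which gives (iii). For (iv), consider the reduced coloring. If $rrx$ is avoided, its red graph is a matching. If $xxr$ is avoided, its $x$-colored graph is a disjoint union of cliques, and there are at most two of them. Now apply (iii).
\end{proof}

\section{Constructions}\label{sec:constr}

Deleting vertices neither creates a pattern nor increases $h_2(c)$. So it is enough to build colorings on at least $n$ vertices.

\subsection*{The graph of Theorem \ref{thm:graph}}

We build on the construction of Hefty, Horn, King, and Pfender \cite{HHKP}. They overlay blowups of two random graphs and delete an edge of one whenever it closes a path of length two in the other. As in the simplified analysis of \cite{HHHKP}, we look for the edges of a given vertex set in only one of the two graphs. Triangles within one graph are removed by the method of Krivelevich \cite{Kr}. Property (i) by itself also follows from work of Guo and Warnke \cite{GW}.

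The new point is (ii), and two devices are used to obtain it. The overlay is chosen to be a random lift of a sparse bipartite graph, which splits the vertices into classes. In addition, each pair of classes may use only one of the two random graphs.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $\varepsilon=1/2000$, and let $C$ be a sufficiently large constant. Put
\[
\ell=\ceil{\sqrt{n/\log n}},\quad d=\ceil{n^{1/40}},\quad M=\ceil{n/(d\ell)},\quad k=dM,\quad m=M\ell,\quad N=dm,
\]
\[
L=\ceil{C\log n},\quad t=L\ell,\quad s=106t,\quad p=\varepsilon/\ell .
\]
Then $n\le N=(1+o(1))n$ and $k=(1+o(1))\sqrt{n\log n}$. Moreover,
\begin{equation}\label{eq:par}
t=(C+o(1))k,\qquad pt\ge\varepsilon C\log n,\qquad dmp=\varepsilon k,\qquad mp^2=o(1),\qquad mp\ge\log m .
\end{equation}

\medskip\noindent
\textbf{Step 1: the vertex set.}
We twice use the following fact. Take independent uniform perfect matchings of $K_{q,q}$, and prescribe $j$ edges in total, each for a specified matching. Then all of them occur with probability at most $(e/q)^j$, because $q(q-1)\cdots(q-i+1)\ge(q/e)^i$ for $i\le q$.

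Let $Y_1$ and $Y_2$ be disjoint sets of size $m$, each split into $M$ \emph{fibers} of size $\ell$. Let $\Gamma$ be the multigraph formed by $d$ independent random perfect matchings between the fibers of $Y_1$ and the fibers of $Y_2$. The probability that, for some $1\le v\le d^3$, some $v$ fibers span at least $2v$ edges is at most
\[
\sum_{v=1}^{d^3}(2M)^v\binom{dv^2}{2v}\Big(\frac eM\Big)^{2v}\le\sum_{v\ge1}\Big(\frac{e^4d^8}{M}\Big)^v=o(1).
\]
Fix $\Gamma$ for which this does not happen. Then any set of at most $d^3$ fibers can be ordered so that each fiber sends at most three edges to earlier ones.

Replace each of the $k$ edges of $\Gamma$ by an independent random perfect matching between its two fibers. Call these matchings the \emph{classes} $X_1,\dots,X_k$, and let $X$ be their disjoint union. The set $X$ has size $N$ and will be our vertex set. For $x\in X$, let $\pi_i(x)$ be its end in $Y_i$. Each map $\pi_i$ is $d$-to-one and sends every class bijectively onto a fiber.

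We claim that, with probability $1-o(1)$, every $2t$-set $Z\subseteq Y_1\cup Y_2$ contains both ends of fewer than $106t$ elements of $X$. Call a fiber \emph{heavy} if it has at least $\ell/d^2$ points of $Z$. There are at most $2Ld^2\le d^3$ heavy fibers. By the ordering above, at most $3|Z|=6t$ elements of $X$ have both ends in $Z$ and in heavy fibers. The number of potential matching edges inside $Z$ with an end in a non-heavy fiber is at most $2t\cdot d\cdot\ell/d^2=2t\ell/d$. The probability that $100t$ of them occur is at most
\[
\Big(\frac{e\cdot 2t\ell/d}{100t}\cdot\frac e\ell\Big)^{100t}\le d^{-100t}\le n^{-5t/2}.
\]
There are at most $n^{2t}$ choices of $Z$, so the claim follows. Fix such an $X$. If $s$ elements of $X$ had both projections of size less than $t$, they would contradict the claim. Therefore
\begin{equation}\label{eq:inj}
\text{every $s$-subset of $X$ contains a $t$-set on which $\pi_1$ or $\pi_2$ is injective.}
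\end{equation}

\medskip\noindent
\textbf{Step 2: types of pairs.}
Let $B$ be a random symmetric $k\times k$ matrix with zero diagonal and independent uniform signs above it. For $L$-sets $U,W\subseteq[k]$, the quantity $\mathbf 1_U^TB\mathbf 1_W$ is a linear combination of these signs whose squared coefficients sum to at most $2L^2$. By Hoeffding's inequality, its absolute value exceeds $L^2/4$ with probability at most $2e^{-L^2/64}$. There are at most $n^{2L}$ pairs $(U,W)$, so we can fix $B$ with $|\mathbf 1_U^TB\mathbf 1_W|\le L^2/4$ for all of them.

For $a\ne a'$, give each pair between $X_a$ and $X_{a'}$ \emph{type} $1$ if $B_{aa'}=1$, and \emph{type} $2$ otherwise. Pairs within a class have no type.

Let $I\subseteq X$ have size $t$. The vector $w$ with $w_a=|I\cap X_a|/\ell$ lies in $[0,1]^k$ and has sum $L$. It is therefore a convex combination of indicator vectors of $L$-sets, and $|w^TBw|\le L^2/4$. So the numbers of pairs of the two types in $I$ differ by at most $t^2/8$. Their sum is at least $t(t-\ell)/2=(1/2-o(1))t^2$. Hence
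\begin{equation}\label{eq:type}
\text{every $t$-subset of $X$ contains at least $t^2/6$ pairs of each type.}
\end{equation}

\medskip\noindent
\textbf{Step 3: two random graphs.}
Let $H_1$ and $H_2$ be independent copies of $G(m,p)$ on $Y_1$ and $Y_2$. Call a pair $xx'$ in $X$ \emph{$i$-closed} if some vertex of $H_i$ is adjacent to both $\pi_i(x)$ and $\pi_i(x')$. Call it \emph{$i$-available} if it has type $i$ and is not $(3-i)$-closed. Being $i$-available does not depend on $H_i$.

Fix $i$, and condition on a graph $H_{3-i}$ whose adjacency matrix $A$ satisfies the bound of Theorem~\ref{thm:norm}. For a $t$-set $I\subseteq X$, let $\nu(z)=|I\cap\pi_{3-i}^{-1}(z)|$ for $z\in Y_{3-i}$. Then $\|\nu\|_1=t$ and $\|\nu\|_2^2\le dt$. The entry $(A\nu)(z)$ counts the elements of $I$ whose projection is adjacent to $z$. So the number of $(3-i)$-closed pairs in $I$ is at most
\[
\tfrac12\|A\nu\|_2^2\le\|pJ\nu\|_2^2+\|(A-pJ)\nu\|_2^2\le mp^2t^2+C_1^2\,mp\,dt=o(t^2)+C_1^2\varepsilon kt\le \frac{t^2}{15},
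\]
using \eqref{eq:par} and the fact that $C$ is large. By \eqref{eq:type}, at least $t^2/10$ pairs in $I$ are $i$-available.

If $\pi_i$ is injective on $I$, these pairs project to edges of $H_i$ independently, each with probability $p$. By Chernoff's bound, the probability that fewer than $pt^2/20$ of them do so is at most $e^{-pt^2/80}=o(N^{-t})$. Thus, with probability $1-o(1)$, for both $i$ and every $t$-set $I$ on which $\pi_i$ is injective,
\begin{equation}\label{eq:many}
\text{at least $pt^2/20$ of the $i$-available pairs in $I$ project to edges of $H_i$.}
\end{equation}

\medskip\noindent
\textbf{Step 4: removing obstacles.}
An \emph{obstacle} in $H_i$ is a triangle, or a path with two edges whose ends lie in the same fiber. Take a maximal family of edge-disjoint obstacles and delete all their edges. The remaining graph $H_i'$ has no obstacle.

For a $t$-set $Z\subseteq Y_i$, the expected number of obstacles with an edge inside $Z$ is
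\[
\mu\le\binom t2p\,(mp^2+2\ell p)\le2\varepsilon pt^2 .
\]
Let $j=\ceil{pt^2/120}$. Edge-disjoint obstacles occur independently. So the probability that there are $j$ edge-disjoint obstacles, each with an edge inside $Z$, is at most
\[
\mu^j/j!\le(240e\varepsilon)^j\le e^{-j}=o(m^{-t}).
\]
Thus, with probability $1-o(1)$, for both $i$,
\begin{equation}\label{eq:few}
\text{every $t$-subset of $Y_i$ contains at most $3(j-1)\le pt^2/40$ deleted edges.}
\end{equation}

\medskip\noindent
\textbf{Step 5: the graph.}
Fix $H_1,H_2$ satisfying \eqref{eq:many} and \eqref{eq:few}. Define $G$ on $X$ by joining $x$ and $x'$ if, for some $i$, the pair $xx'$ is $i$-available and $\pi_i(x)\pi_i(x')\in E(H_i')$.

Suppose that $G$ has a triangle. Two of its edges have the same type $i$. The third edge is then $i$-closed, so it cannot have type $3-i$. Hence the triangle projects to a triangle of $H_i'$, a contradiction.

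Each class is independent in $G$. Suppose that two vertices $x,x'$ of one class have a common neighbor $x''$. Then $xx''$ and $x'x''$ have the same type $i$, and $\pi_i(x)$, $\pi_i(x')$ are distinct points of one fiber. This gives an obstacle in $H_i'$, a contradiction. So the classes are independent in $G^2$, and $\chi(G^2)\le k\le s$.

Finally, by \eqref{eq:inj}, \eqref{eq:many}, and \eqref{eq:few}, every $s$-set spans at least $pt^2/40$ edges of $G$. By \eqref{eq:par}, this is at least $2s\log n$ when $C$ is large. Deleting $N-n$ vertices completes the proof.
\end{proof}

\subsection*{Construction 1 ($O(\sqrt{n\log n})$, none of $rrr,rrb,bbr,bby$)}

Take $G$ and $s$ from Theorem~\ref{thm:graph}, and partition the vertices into at most $s$ classes that are independent in $G^2$. Color the edges of $G$ red, the pairs within a class blue, and all other pairs yellow. There is no $rrr$ or $rrb$ by the choice of $G$ and the classes. There is no $bbr$ or $bby$ since the blue components are cliques.

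\medskip\noindent\textbf{Claim:} $h_2(c)\le s$.
\begin{proof}
We have $S_{by}=\alpha(G)<s$. A blue-free set meets each class at most once, so $S_{ry}\le s$. A red/blue clique with two vertices in one class lies within that class, and so has fewer than $s$ vertices. Any other red/blue clique is red and has at most two vertices.
\end{proof}

\subsection*{Construction 2 ($O(\sqrt{n\log n})$, none of $rrr,rrb,bbr,bbb$)}

We apply the random recoloring of \cite[Construction 6]{ASW} to the graph $G$ of Theorem~\ref{thm:graph}. Each edge of $G$ becomes red or blue, independently and uniformly, and each non-edge becomes yellow. Every triangle has a yellow edge.

\medskip\noindent\textbf{Claim:} With positive probability, $h_2(c)<s$.
\begin{proof}
The expected number of $s$-sets that miss red or miss blue is at most $2n^s2^{-2s\log n}<1$. Also $S_{rb}\le2$.
\end{proof}

\subsection*{Construction 3 ($n/3+O(1)$, none of $rrr,bbb,yyr,yyb$)}

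On the vertex set $[n]$, color $uv$ yellow, red, or blue according as $|u-v|$ is $0$, $1$, or $2$ modulo $3$. In a triangle, the largest difference is the sum of the other two, so there is no $rrr$ or $bbb$. The yellow components are cliques, so there is no $yyr$ or $yyb$.

\medskip\noindent\textbf{Claim:} $h_2(c)\le(n+4)/3$ for $n\ge5$.
\begin{proof}
Clearly $S_{rb}\le3$. List a red-free or blue-free set of size $q$ in increasing order. The gaps between consecutive elements that are not divisible by $3$ all have the same residue. Two successive such gaps, together with the gaps between them, would give an edge of the missing color. So there is at most one such gap, and $n-1\ge3(q-2)+1$.
\end{proof}

\subsection*{Construction 4 ($n/2+O(1)$, the first two families of row 11)}

Assume that $4$ divides $n$. For the first family, we use \cite[Construction 15]{ASW} with colors permuted. Take two yellow cliques of size $n/2$, join them by a red perfect matching, and color the remaining pairs blue. Only $yyy,bby,rby$ occur.

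For the second family, take $n/4$ disjoint $4$-cycles, color each alternately red and blue, and color all other pairs yellow. Only $yyy,yyr,yyb,rby$ occur.

In both colorings each color contains a perfect matching, so $h_2(c)\le n/2$.

\subsection*{Construction 5 (products and joins)}

Let $c[c']$ be the coloring obtained by replacing each vertex of $c$ with a copy of $c'$. Each of $S_{rb},S_{ry},S_{by}$ is multiplicative under this product. The patterns of $c[c']$ are those of $c$, those of $c'$, and all $xxz$ with $x$ used in $c$ and $z$ used in $c'$.

Let $c\vee c'$ consist of disjoint copies of $c$ and $c'$ with all pairs between them yellow. Here $S_{ry}$ and $S_{by}$ add, and $S_{rb}$ is the larger of its two values. The additional patterns are $yyz$ with $z$ used in $c$ or $c'$.

We use the following building blocks. A subscript gives the number of vertices, and superscripts give the colors used.
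\begin{itemize}
\item $K^x_m$ is monochromatic.
\item $R^{xz}_m$ has monochromatic cliques only of size $O(\log m)$.
\item $T^{xz}_m$ has no $xxx$, and its $z$-colored cliques have size $O(\sqrt{m\log m})$ (Theorem~\ref{thm:kim}).
\item $M^{xz}_m$ has a perfect matching in color $x$ and all other edges in color $z$.
\item $P$ is $K_5$ split into a red and a blue $5$-cycle. Its patterns are $rrb$ and $bbr$.
\item $Q$ is the coloring of $\mathbb Z_7$ in which the differences $\pm1,\pm2,\pm3$ are red, blue, and yellow. Each color is a $7$-cycle, and the patterns are $rrb,bby,yyr,rby$.
\end{itemize}

Table~\ref{t3} gives a coloring for each remaining family in rows 4--14. Every entry follows directly from the two rules above. The products for rows 4--7 and 9, and the colorings $Q[K^y]$ and $K^r\vee K^b$, appear in \cite{ASW}. In row 6 we choose the sizes of the factors differently. Together with Theorem~\ref{thm:asw}(a) and \cite{FGP}, this gives the upper bound of each row of Table~\ref{t1} for every family that fits it.

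\begin{table}[ht]
\centering\small
\begin{tabular}{r|l|l|l}
Row & Family avoided & Coloring & $(S_{rb},S_{ry},S_{by})$\\ \hline\hline
4 & $\{rby,rrb,rry\}$ & $R^{by}_a[K^r_{n/a}]$ & $(a,a,a)$\\
4 & $\{rby,rry,bby\}$ & $K^y_{n/a}[R^{rb}_a]$ & $(a,a,a)$\\
5 & $\{rby,rrb,rry,bby\}$ & $K^y_{n^{1/3}}[K^b_{n^{1/3}}[K^r_{n^{1/3}}]]$ & $(n^{2/3},n^{2/3},n^{2/3})$\\
6 & $\{rby,rrr,bbr,bby\}$ & $T^{ry}_k[K^b_{n/k}]$ & $(n/k,k,k)$\\
6 & $\{rby,rrr,rry,bby\}$ & $K^y_{n/k}[T^{rb}_k]$ & $(k,n/k,k)$\\
7 & $\{rby,rrr,bbb,rrb\}$ & $T^{by}_{\sqrt n}[T^{ry}_{\sqrt n}]$ & $(1,n^{3/4}\sqrt{\log n},n^{3/4}\sqrt{\log n})$\\ \hline
8 & $\{rby,rrr,rrb,bby\}$ & $T^{ry}_{n/3}\vee K^y_q[M^{rb}_q]$ & $(0,n/3,n/3)$\\
9 & $\{rby,rrr,bbb,yyr,yyb\}$ & $P[K^y_{n/5}]$ & $(0,2n/5,2n/5)$\\
9 & $\{rby,rrr,bbb,rry,bby\}$ & $K^y_{n/5}[P]$ & $(0,2n/5,2n/5)$\\
10 & $\{rrr,bbb,bbr,yyb\}$ & $Q[K^y_{n/7}]$ & $(0,3n/7,3n/7)$\\
10 & $\{rrr,bbb,bbr,rry\}$ & $K^y_{n/7}[Q]$ & $(0,3n/7,3n/7)$\\
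11 & $\only{bbr,rrr}$ & $K^y_2[K^b_2[K^r_{n/4}]]$ & $(n/2,n/2,0)$\\
11 & $\only{bbr,bbb}$ & $K^y_2[K^b_{n/4}[K^r_2]]$ & $(n/2,0,n/2)$\\
11 & $\only{bbr,yyy}$ & $K^y_{n/4}[K^b_2[K^r_2]]$ & $(0,n/2,n/2)$\\
11 & $\only{rrr,bbb}$ & $K^r_{n/2}\vee K^b_{n/2}$ & $(n/2,n/2,n/2)$\\
11 & $\only{yyy,rrr,bby}$ & $K^r_{n/2}\vee T^{by}_{n/2}$ & $(n/2,n/2,n/2)$\\
11 & $\only{yyy,rry,bby}$ & $T^{ry}_{n/2}\vee T^{by}_{n/2}$ & $(0,n/2,n/2)$\\
12 & $\only{yyy,rrr}$ & $K^r_{n/3}\vee M^{by}_{2n/3}$ & $(n/3,2n/3,2n/3)$\\
12 & $\only{yyy,rry}$ & $T^{ry}_{n/3}\vee M^{by}_{2n/3}$ & $(0,2n/3,2n/3)$\\
13 & $\only{yyy}$ & $M^{ry}_{n/2}\vee M^{by}_{n/2}$ & $(0,3n/4,3n/4)$\\
14 & all except $yyy$ & $K^y_n$ & $(0,n,n)$\\ \hline
\end{tabular}
\caption{Here $a=\sqrt{n\log n}$, $k=n^{2/3}\log^{1/3}n$, and $q=\sqrt{2n/3}$. Sizes are rounded up to even integers. The last column holds up to constant factors for rows 4--7, and up to $o(n)$ for rows 8--14.}\label{t3}
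\end{table}

\section{Forbidding $\h$ with sublinear $h_2(n,\h)$}\label{sec:sub}

In each proof in this section and the next, $c$ is a coloring of $K_n$ avoiding the family in question, and $h=h_2(c)$. A vertex set on which the red graph has chromatic number at most $q$ has size at most $qh$.

\subsection{$\h$ contains no rainbow pattern}

The family in the next lemma is a copy of $\{rrr,rrb,yyb\}$.

\begin{lemma}\label{lem:rrr.rry.bby}
$h_2(n,\{rrr,rry,bby\})=\Omega(n^{2/3}\log^{1/3}n)$.
\end{lemma}
\begin{proof}
The ends of every red path with two edges are joined in blue. Let $K$ be a red component, let $u\in K$, and put $U=N_b(u)\cup\{u\}$. Since $bby$ is avoided, $U$ is yellow-free, so $|U|\le h$.

We claim that $U$ meets every red edge of $K$. This holds for the edges at $u$. By connectivity, it is enough to consider a red path $vwz$ with $v\in U$ and $w\notin U$, and to show that $z\in U$. If $v=u$, then $uz$ is blue. If $z=u$, there is nothing to prove. Otherwise $uv$ and $vz$ are blue, so $uz$ is not yellow. If $uz$ were red, the red path $uzw$ would put $w$ in $U$. Hence $uz$ is blue, as claimed.

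Thus $K\setminus U$ is red-free. By Theorem~\ref{thm:chi}, the red graph on $K$ has chromatic number at most $\varphi(h)+1$. This holds for every $K$, so $n\le h(\varphi(h)+1)$, and the bound follows.
\end{proof}

\subsection{$\h$ contains a rainbow but no monochromatic pattern}

\begin{lemma}\label{lem:rby.sqrt}
If $\h$ is $\{rby,rrb,rry\}$ or $\{rby,rry,bby\}$, then $h_2(n,\h)=\Omega(\sqrt{n\log n})$.
\end{lemma}
\begin{proof}
For the first family, the red components are red cliques. By Lemma~\ref{lem:comp}(i), any two of them are joined entirely in blue or entirely in yellow. There are at most $h$ components, each of size at most $h$. Put $q=n/(2h)$. The components of size at least $q$ cover at least $n/2$ vertices, so there are at least $q$ of them. We may assume that $h\le n^{2/3}$. Then $\Omega(\log q)=\Omega(\log n)$ of these components are pairwise joined in one color. Their union is two-colored, so $h=\Omega(q\log n)$, as required.

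For the second family, no triangle has exactly one yellow edge. So the vertices split into red/blue cliques $V_1,V_2,\dots$ with only yellow edges between them, and $|V_i|\le h$. For an absolute constant $\gamma>0$, each $V_i$ contains a red or blue clique of size at least
\[
\gamma\log(|V_i|+1)\ge\gamma|V_i|\,\frac{\log(h+1)}h ,
\]
where the inequality holds by concavity. The union of the red cliques is two-colored, and so is the union of the blue ones. Hence $2h\ge\gamma n\log(h+1)/h$, which gives the bound.
\end{proof}

\subsection{$\h$ contains a rainbow and a monochromatic pattern}

As in \cite{ASW}, we apply Gallai's theorem to the red components. We then bound the chromatic number of the red graph. This avoids the logarithmic loss incurred by making the parts equal in size.

\begin{lemma}\label{lem:rby.rrr}
$h_2(n,\{rby,rrr\})=\Omega(n^{2/3}\log^{1/3}n)$.
\end{lemma}
\begin{proof}
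The reduced coloring of a red component uses at most two colors, so it has at most $h$ vertices. By Lemma~\ref{lem:comp}(iii) and Theorem~\ref{thm:chi}, the red graph has chromatic number at most $\varphi(h)$. Hence $n\le h\varphi(h)$.
\end{proof}

\begin{lemma}\label{lem:rby.rrr.bbb}
$h_2(n,\{rby,rrr,bbb\})=\Omega(n^{3/4}\sqrt{\log n})$.
\end{lemma}
\begin{proof}
Let $K$ and $K'$ be the red and the blue component of a vertex $v$. We claim that no blue edge leaves $K$, or no red edge leaves $K'$. Otherwise, by Lemma~\ref{lem:comp}(i), some $x\notin K$ is blue to all of $K$, and some $z\notin K'$ is red to all of $K'$. Since $v\in K\cap K'$, we have $x\in K'$ and $z\in K$. Then $xz$ is both blue and red, a contradiction.

By symmetry, we may assume that the red components that no blue edge leaves cover at least $n/2$ vertices. Keep only these components. All edges between them are yellow. Now discard the singletons and the components with a red/blue reduced coloring. Such a reduced coloring has at most five vertices, so the red graph on the discarded set is $5$-colorable. We therefore lose at most $5h$ vertices.

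Let $W_1,W_2,\dots$ be the parts of the remaining components. They are red-free, and any two are joined entirely in red or entirely in yellow. By Theorem~\ref{thm:chi}, $W_i$ has a blue-free subset of size at least $|W_i|/\varphi(|W_i|)$. The union of these subsets is blue-free, so
\[
\sum_i\frac{|W_i|}{\varphi(|W_i|)}\le h .
\]
Put $q=h\varphi(\sqrt n)$. By the last inequality, the parts of size at most $\sqrt n$ cover at most $q$ vertices, and there are at most $q/\sqrt n$ larger parts. If $q\le n$, the red graph on the larger parts is a blowup of a triangle-free graph on at most $\sqrt n$ vertices. These parts then also cover at most $h\varphi(\sqrt n)=q$ vertices. Thus $n/2\le5h+2q$, and this is trivially true if $q>n$. We conclude that $h=\Omega(n/\varphi(\sqrt n))=\Omega(n^{3/4}\sqrt{\log n})$.
\end{proof}

\section{Forbidding $\h$ with linear $h_2(n,\h)$}\label{sec:lin}

\subsection{Constants below $1/2$}

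\begin{lemma}\label{lem:below}
We have
\begin{itemize}
\item[(a)] $h_2(n,\mathcal A)\ge n/3$ and $h_2(n,\mathcal D)\ge n/3$;
\item[(b)] $h_2(n,\mathcal A\cup\{rby\})\ge2n/5$;
\item[(c)] $h_2(n,\mathcal C\cup\{bbr\})\ge3n/7$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $\mathcal A$ we argue as in \cite{ASW}. The sets $N_r(v)$, $N_b(v)$, and $N_y(v)\cup\{v\}$ partition the vertices, and each misses a color.

For $\mathcal D$, let $K$ be a red component with at least three vertices. If its reduced coloring is red/blue, then the reduced red graph is a connected matching, that is, a single edge. So in any case no blue edge joins two parts of $K$. No blue edge lies inside a part, because $rrb$ is avoided. Moreover, $K$ has a red path with two edges and hence a yellow edge. By Lemma~\ref{lem:comp}(i) and the absence of $bby$, no blue edge leaves $K$. So the union of all such components is blue-free and has size at most $h$. On the other vertices the red graph is a matching, so there are at most $2h$ of them.

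(b) If a red component has a red/yellow reduced coloring, its red graph is bipartite by Lemma~\ref{lem:comp}(iv). A red/blue reduced coloring has at most five vertices, so its red graph is bipartite or a $5$-cycle. In every case the component has a red-free subset containing at least $2/5$ of its vertices.

(c) Red neighborhoods are blue cliques, so all red degrees are at most two. The chords of a red $5$-cycle would all be blue and would create $bbr$. So each red component is a path, an even cycle, or an odd cycle of length at least seven. At least $3/7$ of its vertices form a red-free set.
\end{proof}

\subsection{The constant $1/2$}

\begin{lemma}\label{lem:half}
For $7\le i\le10$ and $n\ge25$, we have $h_2(n,\F_i)\ge n/2$.
\end{lemma}
\begin{proof}
We show in each case that some color forms a bipartite graph.

\smallskip\noindent
Case 1: $\F_7=\{rrr,rry,bbr,bby\}$. The blue components are cliques, and the ends of a red path with two edges lie in one of them. So all vertices of a red odd cycle would lie in one blue clique, which is impossible.

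\smallskip\noindent
Case 2: $\F_8=\{rby,rrr,rry,bbr\}$. The red graph is bipartite by Lemma~\ref{lem:comp}(ii) and (iv).

\smallskip\noindent
Case 3: $\F_9=\{rby,rrr,bbr,yyb\}$. Suppose that the red graph on a component $K$ is not bipartite. By Lemma~\ref{lem:comp}(iv), its reduced coloring is red/yellow. No part is red to all other parts, since the reduced red graph would then be a star. So each part is yellow to another part and is therefore blue-free. Thus $K$ is blue-free. By Lemma~\ref{lem:comp}(i) and the absence of $bbr$, all edges leaving $K$ are yellow. Since $yyb$ is avoided, there is no blue edge at all.

\smallskip\noindent
Case 4: $\F_{10}=\{rrr,bbb,rry,yyb\}$. As before, all red degrees are at most two. Suppose that $v_1\cdots v_q$ is a shortest blue odd cycle. None of the $q-3$ chords at $v_1$ is blue, at most two are red, and no two consecutive ones are yellow. So $q-3\le5$. Since $n>3q$, some vertex off the cycle sends no red edge to it. Its edges to the cycle must alternate between blue and yellow, which is impossible as $q$ is odd.
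\end{proof}

\subsection{Constants above $1/2$}

\begin{lemma}\label{lem:above}
Suppose that $\h$ does not fit row 11 and that $n$ is large. Then $h_2(n,\h)\ge2n/3$. If $\h$ also does not fit row 12, then $h_2(n,\h)\ge3n/4$. If it also does not fit row 13, then $h_2(n,\h)\ge n-5$.
\end{lemma}
\begin{proof}
Call a pattern \emph{allowed} if it is not in $\h$. We may assume that $c$ uses all three colors.

Suppose first that $rby$ is allowed. By Ramsey's theorem, $c$ has a monochromatic $K_5$, say yellow. Since $\h$ does not fit row 11, it contains $bby$, $rry$, and one of $yyr,yyb$, say $yyr$. Then every vertex has at least three yellow neighbors in this $K_5$. So any two vertices have a common yellow neighbor, and there is no red edge, a contradiction.

Hence $rby\in\h$, and Theorem~\ref{thm:gallai} applies to $c$. Suppose that the reduced coloring uses two colors, say red and blue, each forming a connected spanning graph. Then it contains $rrb$. A yellow edge lies inside some part and gives $rry$ and $bby$. These three patterns form a copy of $\{yyb,yyr,bbr\}$. As some monochromatic pattern is allowed, $\h$ fits row 11, a contradiction.

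So the vertices split into two nonempty sets joined in a single color, say yellow. Then $yyr$ and $yyb$ occur in $c$. By row 11 again, $bbr$ and $rrb$ are in $\h$. As $rby\in\h$ too, no vertex meets both a red and a blue edge. Partition the vertices into sets $V_r$ and $V_b$ that contain all red edges and all blue edges, respectively.

If $yyy\in\h$, then by row 11 one of $rrr,bbb$ is in $\h$, say $rrr$. Then $|V_r|\le5$, and $h\ge|V_b|\ge n-5$.

Now let $yyy$ be allowed, so that $\h$ fits row 13. Call $x\in\{r,b\}$ \emph{unrestricted} if $xxx$ or $xxy$ is allowed. Otherwise the edges of color $x$ form a matching. If both colors were unrestricted, $\h$ would fit row 11. So we may assume that blue is a matching. Then $h\ge n-|V_b|/2$ and $h\ge|V_b|$, which gives $h\ge2n/3$. If $\h$ does not fit row 12, then neither color is unrestricted, and $h\ge n-\min\{|V_r|,|V_b|\}/2\ge3n/4$.
\end{proof}

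\section{Final remarks}\label{sec:final}

Theorem~\ref{thm:main} leaves out only $\h^*$, for which $h_2(n,\h^*)=\Theta(g(n))$. Finding the order of $g(n)$ amounts to finding that of $R(\{C_3,C_5\},K_t)$, and we add nothing to this problem. The bound $g(n)=\Omega(n^{2/3}\log^{1/3}n)$ is recorded in \cite{ASW}, where it is conjectured that $g(n)=\Omega(n^{3/4})$. That conjecture is already ruled out by Conlon, Mattheus, Mubayi, and Verstra\"ete \cite{CMMV}. Their graphs showing $R(C_5,K_t)\ge t^{10/7-o(1)}$ are made of bipartite pieces placed on the lines of a generalized hexagon. They are therefore triangle-free as well, and so $g(n)\le n^{7/10+o(1)}$.

Combining this with Theorem~\ref{thm:main} gives a statement with no exception. For every $\h$ not containing $\{rrr,bbb,yyy\}$,
\[
\lim_{n\to\infty}\frac{h_2(n,\h)}n\in\Big\{0,\ \frac13,\ \frac25,\ \frac37,\ \frac12,\ \frac23,\ \frac34,\ 1\Big\},
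\]
and if the limit is $0$, then $h_2(n,\h)=O(n^{3/4}\sqrt{\log n})$.

We made no attempt to optimize the constant in Theorem~\ref{thm:graph}. It would be interesting to know whether $f(n)$ is asymptotically equal to the least independence number of a triangle-free graph on $n$ vertices.

\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:constr}, a family satisfies the upper bound of every row that it fits. The rows of Table~\ref{t1} increase strictly. So it suffices to find, for each $\h$, one row that $\h$ fits and whose lower bound holds for $\h$.

\medskip\noindent
\textbf{Case 1: $\h$ contains a copy of some $\F_i$.} By Theorem~\ref{thm:asw}(c) and Lemma~\ref{lem:half}, $h_2(n,\h)\ge n/2$. If $\h$ fits row 11, we are done. Otherwise Lemma~\ref{lem:above} gives the lower bound for the first of rows 12--14 that $\h$ fits.

\medskip\noindent
\textbf{Case 2: Case 1 fails, and $\h$ contains a copy of $\mathcal B$, $\mathcal C$, $\mathcal A$, or $\mathcal D$.} Take the first of these four that applies, and permute the colors so that $\h$ contains that family itself. When we exclude a pattern from $\h$, the name in parentheses is the family of which it would complete a copy.
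\begin{itemize}
\item $\mathcal B\subseteq\h$. Then $\h$ omits $rrb$ ($\F_1$), $rry$ ($\F_2$), $yyr$ ($\F_3$), $bby$ ($\F_4$), $rby$ ($\F_9$), and $yyy$ ($\F_{10}$). So $\h$ fits row 10, and Theorem~\ref{thm:asw}(c) applies.

\item $\mathcal C\subseteq\h$. Then $\h$ omits $yyy$, $rrb$ ($\F_5$), $yyr$ ($\F_4$), and $yyb$ ($\F_{10}$). If $bbr\notin\h$, then $\h$ fits row 9, and Theorem~\ref{thm:asw}(c) applies. If $bbr\in\h$, then $\h$ also omits $bby$ ($\F_7$) and $rby$ ($\F_8$). So it fits row 10, and Lemma~\ref{lem:below}(c) applies.

\item $\mathcal A\subseteq\h$. Then $\h$ omits $yyy$, $rry$ ($\mathcal C$), $bby$ ($\mathcal C$), $rrb$ ($\mathcal B$), and $bbr$ ($\F_3$). It fits row 8 if $rby\notin\h$, and row 9 otherwise. Lemma~\ref{lem:below}(a) or (b) applies, respectively.

\item $\mathcal D\subseteq\h$. Then $\h$ omits $rry$ ($\F_5$), $bbr$ ($\F_6$), $yyb$ ($\F_4$), $yyr$ ($\mathcal B$), $bbb$ ($\mathcal C$), and $yyy$ ($\mathcal C$). So $\h=\mathcal D$ fits row 8, and Lemma~\ref{lem:below}(a) applies.
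\end{itemize}

From now on, assume that Cases 1 and 2 fail. Three patterns with distinct majority colors define a map from $\{r,b,y\}$ to itself, where $xxz$ means $x\mapsto z$. Up to permuting the colors there are seven such maps. They correspond to $\{rrr,bbb,yyy\}$, $\mathcal A$, $\mathcal B$, and $\F_1,\dots,\F_4$. Hence some color, say yellow, is the majority color of no pattern in $\h$. We may still exchange red and blue.

\medskip\noindent
\textbf{Case 3: $rby\notin\h$.}
\begin{itemize}
\item $\h$ has no monochromatic pattern. Then $\h$ is empty (row 1), or it fits row 3 and Theorem~\ref{thm:asw}(a) applies.

\item $\h$ has a monochromatic pattern, say $rrr$, but contains neither $\{rrr,rry\}$ nor $\{bbb,bby\}$. Then $\h$ lies in one of the first two families of row 4, and Theorem~\ref{thm:asw}(b) applies.

\item Otherwise we may assume that $\{rrr,rry\}\subseteq\h$. Then $\h$ omits $rrb$ ($\F_5$), $bbb$ ($\mathcal C$), and one of $bbr,bby$ ($\F_7$). Three families remain. The family $\{rrr,rry\}$ is a copy of $\{rrr,rrb\}$, so it fits row 4, and Theorem~\ref{thm:asw}(b) applies. The family $\{rrr,rry,bby\}$ fits row 6, and Lemma~\ref{lem:rrr.rry.bby} applies. The family $\{rrr,rry,bbr\}$ is a copy of $\h^*$.
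\end{itemize}

\noindent
\textbf{Case 4: $rby\in\h$.} Here $\h$ omits one of $rrb,bbr$ ($\F_6$).
\begin{itemize}
\item $\h$ has no monochromatic pattern. We may assume that $\h\subseteq\{rby,rrb,rry,bby\}$. If $|\h|=1$, we are in row 2 and use \cite{FGP}. If $|\h|=2$, then $\h$ fits row 3, and Theorem~\ref{thm:asw}(a) applies. If $\h$ contains $rrb$ and $bby$, then it fits row 5, and Theorem~\ref{thm:asw}(b) applies. The two remaining families lie in row 4 and are covered by Lemma~\ref{lem:rby.sqrt}.

\item $\h$ has exactly one monochromatic pattern, say $rrr$. If $rrb\in\h$, then $\h$ omits $bbr$, $rry$ ($\F_5$), and $bby$ ($\mathcal D$), so it is a copy of $\{rby,rrr,rry\}$. If $rrb\notin\h$, we note that $\h$ omits one of $rry,bbr$ ($\F_8$). Either way $\h$ fits row 6, and Lemma~\ref{lem:rby.rrr} applies.

\item $\h$ contains $rrr$ and $bbb$. Then it omits $rry$ and $bby$ ($\mathcal C$). So it fits row 7, and Lemma~\ref{lem:rby.rrr.bbb} applies.\qedhere
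\end{itemize}
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AKS} M. Ajtai, J. Koml\'os, and E. Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

\bibitem{ASW} M. Axenovich, R. Snyder, and L. Weber, The Erd\H{o}s-Hajnal conjecture for three colors and triangles, arXiv:2005.09269.

\bibitem{CMMV} D. Conlon, S. Mattheus, D. Mubayi, and J. Verstra\"ete, Ramsey numbers and the Zarankiewicz problem, arXiv:2307.08694.

\bibitem{E} P. Erd\H{o}s, Some remarks on the theory of graphs, \emph{Bull. Amer. Math. Soc.} 53 (1947), 292--294.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, Ramsey-type theorems, \emph{Discrete Appl. Math.} 25 (1989), 37--52.

\bibitem{ES} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{FO} U. Feige and E. Ofek, Spectral techniques applied to sparse random graphs, \emph{Random Structures Algorithms} 27 (2005), 251--275.

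\bibitem{FGP} J. Fox, A. Grinshpun, and J. Pach, The Erd\H{o}s--Hajnal conjecture for rainbow triangles, \emph{J. Combin. Theory Ser. B} 111 (2015), 75--125.

\bibitem{G} T. Gallai, Transitiv orientierbare Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{GG} R. E. Greenwood and A. M. Gleason, Combinatorial relations and chromatic graphs, \emph{Canad. J. Math.} 7 (1955), 1--7.

\bibitem{GW} H. Guo and L. Warnke, Packing nearly optimal Ramsey $R(3,t)$ graphs, arXiv:1711.05877.

\bibitem{H} S. Hajebi, Lexicographic amplification for directed hypergraphs, arXiv:2612.06264.

\bibitem{HHHKP} S. Harris, Z. Hefty, P. Horn, D. King, and F. Pfender, A short proof that $R(3,k)=\Theta(k^2/\log k)$, arXiv:2609.01782.

\bibitem{HHKP} Z. Hefty, P. Horn, D. King, and F. Pfender, Improving $R(3,k)$ in just two bites, arXiv:2510.19718.

\bibitem{K} J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, \emph{Random Structures Algorithms} 7 (1995), 173--207.

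\bibitem{Kr} M. Krivelevich, Bounding Ramsey numbers through large deviation inequalities, \emph{Random Structures Algorithms} 7 (1995), 145--155.

\bibitem{LR} J. Lei and A. Rinaldo, Consistency of spectral clustering in stochastic block models, \emph{Ann. Statist.} 43 (2015), 215--237.

\bibitem{PT} S. Poljak and Zs. Tuza, Bipartite subgraphs of triangle-free graphs, \emph{SIAM J. Discrete Math.} 7 (1994), 307--313.

\end{thebibliography}

\end{document}
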